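\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hyp}{\mathcal{H}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

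\title[Hyperbolic actions of groups acting on the line]{Hyperbolic actions of groups of homeomorphisms of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the poset of hyperbolic structures on a group of homeomorphisms of the line without global fixed points. Suppose that each element agrees on any given compact set with a compactly supported element. We prove that a non-elementary structure either comes from the germs at the two ends, or is quasi-parabolic with one of at most two Busemann pseudocharacters, which are read off from the dynamics at the ends. This extends a theorem of Balasubramanya, Fournier-Facio and Zaremsky on the Thompson groups $F_n$, and gives the global structure and the maximal elements for the Stein, Cleary and Lodha--Moore groups. We also answer several of their questions on the local structure. Already for Thompson's group $F$, we find all minimal quasi-parabolic structures, and show that no quasi-parabolic structure lives on a proper space, that the poset of confining subsets is not a lattice, and that $\Hyp(F)$ contains $\Hyp(\Lambda)$ for every countable group $\Lambda$.
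\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cobounded actions of a group $G$ on hyperbolic spaces, taken up to coarsely equivariant quasi-isometry, form the \emph{poset of hyperbolic structures} $\Hyp(G)$ of Abbott, Balasubramanya and Osin \cite{ABO}. It has been computed for several families of solvable groups \cite{Bal,AR,ABR1,ABR2} and for the Houghton groups \cite{GT}. Its overall shape is known for groups acting geometrically on horocyclic products \cite{Cap}, and it is trivial for many Thompson-like groups acting on the circle or the Cantor set \cite{Gen,NL}.

The starting point of this paper is the work of Balasubramanya, Fournier-Facio and Zaremsky \cite{BFFZ} on the Thompson groups $F_n$. They prove that the non-elementary structures on $F_n$ are quasi-parabolic and fall into two families, one for each end of the interval, and that each family has a largest element. Inside each family they find a circle of minimal elements and many copies of the power set $\mathcal{P}(\N)$. Their proofs go through confining subsets, and rely on a splitting $F_n=F_n'\rtimes\Z^n$ given by elements with disjoint supports. They ask what happens for Cleary's group, for the Lodha--Moore groups, and for the Stein group, whose abelianization does not split.

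\medskip

We show that the two families are a general feature of groups acting on the line. No splitting, regularity, transitivity or finite generation is needed. For $G\le\Homeo^+(\R)$, let $G_c$ be the subgroup of compactly supported elements. Let $G^\circ$ be the subgroup of those $g\in G$ such that on every compact set, $g$ agrees with some element of $G_c$. We say that $G$ \emph{has cut-offs} if $G=G^\circ$.

A non-zero pseudocharacter $\beta$ of $G$ is a \emph{drift at $+\infty$} if $\beta(g)>0$ implies that $g(x)>x$ for all large $x$. Drifts at $-\infty$ are defined symmetrically. Each end has at most one drift up to positive scalars (Lemma~\ref{lem:drift}). Let $\X_\pm$ be the poset of quasi-parabolic structures that are not inherited from $G/G_c$ and whose Busemann pseudocharacter is a drift at $\pm\infty$.

\begin{thmA}[Global structure]\label{A}
Let $G\le\Homeo^+(\R)$ have no global fixed point, and let $X$ be a non-elementary hyperbolic structure on $G$ that is not inherited from $G/G_c$. Then $X$ is quasi-parabolic, and its Busemann pseudocharacter is a drift at one of the two ends or vanishes on $G^\circ$.

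In particular, if $G$ has cut-offs, then every non-elementary structure is inherited from $G/G_c$ or lies in $\X_-\cup\X_+$.
\end{thmA}

The alternative involving $G^\circ$ cannot be removed. It occurs for a subgroup of the Stein group containing $F$, where the Busemann character is a $3$-adic valuation (Example~\ref{ex:adic}).

The next result decides when $\X_+$ is non-empty. Given a character $\beta$, a \emph{linearizing coordinate of exponent $s>0$} is an unbounded non-decreasing function $\Phi\colon\R\to[0,\infty)$ such that
\[
\|g\|_\Phi:=\sup_{x\in\R}\big|\Phi(g(x))-e^{s\beta(g)}\Phi(x)\big|<\infty\qquad\text{for all }g\in G.
\]

\begin{thmA}[Existence]\label{B}
Let $G\le\Homeo^+(\R)$ have cut-offs and no global fixed point. Let $\beta$ be a character that is a drift at $+\infty$ but not at $-\infty$. Then $\X_+$ is non-empty if and only if $\beta$ admits a linearizing coordinate. More precisely, each linearizing coordinate $\Phi$ defines a structure $Y_\Phi\in\X_+$, and every element of $\X_+$ dominates some $Y_\Phi$. No element of $\X_+$ is represented by a space quasi-isometric to a proper metric space.
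\end{thmA}

For instance, $\X_+$ is non-empty for the group of $C^2$ diffeomorphisms of $[0,1]$, and empty for the group of $C^1$ diffeomorphisms (Example~\ref{ex:diff}).

\medskip

We say that $G$ is \emph{of Thompson type} if it has cut-offs and no global fixed point, and there are linearly independent characters $\chi_-,\chi_+$ such that each $g\in G$ satisfies $g(x)=x\pm\chi_\pm(g)$ near $\pm\infty$. Up to a change of coordinates, this class contains the groups $F_n$, Cleary's group, the Stein groups, the other Bieri--Strebel groups on a compact interval, and the small Lodha--Moore group (Example~\ref{ex:thompson}).

\begin{thmA}[Groups of Thompson type]\label{C}
Let $G$ be of Thompson type.
\begin{enumerate}
\item There are no structures of general type.
\item The quasi-parabolic structures form two incomparable join semilattices $\X_-$ and $\X_+$. Each has a largest element $T_\pm$, represented by an action on an $\R$-tree.
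\item All lineal structures are oriented, and they form an antichain parametrized by the projective space of $\Hom(G,\R)$. The one given by $\chi_\pm$ lies below every element of $\X_\pm$, and all others are maximal in $\Hyp(G)$.
\end{enumerate}
\end{thmA}

For $F_n$ this is \cite[Theorems A and B]{BFFZ}. Theorem~\ref{C} also applies to every group of piecewise linear homeomorphisms of $[0,1]$ without interior fixed points whose two endpoint slopes are non-trivial and independent. These are the groups for which Bieri, Neumann and Strebel computed the invariant $\Sigma^1$ \cite[Theorem~8.1]{BNS}; see \cite{Bro,Str} for the infinitely generated case. Their theorem governs actions on $\R$-trees with a fixed end, and Theorem~\ref{C} shows that arbitrary hyperbolic spaces produce no further quasi-parabolic characters.

The big Lodha--Moore group has non-abelian germs, and the answer changes accordingly.

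\begin{thmA}\label{D}
The big Lodha--Moore group has no structures of general type and exactly four maximal non-elementary structures. Every non-elementary structure is dominated by exactly one of them. Two are the Bass--Serre trees of the two groups of germs, each isomorphic to $BS(1,2)$. The other two are the largest elements of $\X_-$ and $\X_+$.
\end{thmA}

Together with Theorem~\ref{C}, this gives the global structure for the groups in \cite[Examples 11.5--11.7]{BFFZ}.

\medskip

We then turn to the local structure. Following \cite{BMRT}, call $G$ \emph{locally moving} if, for each open interval $J$, the elements supported in $J$ have no common fixed point in $J$. All the named examples above are locally moving. The bottom of $\X_+$ depends on whether the group $P=\chi_+(G)$ is cyclic, as for $F_n$, or dense in $\R$, as for the Stein group $F_{2,3}$.

\begin{thmA}[Minimal structures]\label{E}
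Let $G$ be locally moving and of Thompson type.
\begin{enumerate}
\item If $P$ is cyclic, then the minimal elements of $\X_+$ are exactly the pairwise distinct tree structures $L_t$, $t\in\R/P$, of Definition~\ref{def:trees}. Every element of $\X_+$ represented by a quasi-tree dominates some $L_t$.
\item If $P$ is dense, then $\X_+$ contains a strictly increasing chain $(Y_s)_{s>0}$ such that every element of $\X_+$ dominates some $Y_s$. There are no minimal elements, and $T_+$ is the only element of $\X_+$ represented by a quasi-tree.
\end{enumerate}
\end{thmA}

For $F_n$, the $L_t$ are the minimal elements found in \cite[Theorem C]{BFFZ}, and the \emph{lamplike} structures of that paper are those that dominate some $L_t$. So a quasi-parabolic structure is lamplike exactly when it dominates a minimal one. That simplicial trees are lamplike is part of \cite[Theorem D]{BFFZ}.

\begin{thmA}[Largeness and meets]\label{F}
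Let $G$ be locally moving and of Thompson type.
\begin{enumerate}
\item For every countable group $\Lambda$, the poset $\Hyp(\Lambda)$ embeds into $\X_+$. The structures in the image dominate no minimal element of $\X_+$ and are not represented by quasi-trees.
\item If $P$ is cyclic, then there are two tree structures in $\X_+$ that have no meet in $\Hyp(G)$.
\end{enumerate}
\end{thmA}

Part (i) replaces the copy of $\mathcal{P}(\N)$ in \cite[Theorem F]{BFFZ} by the strongest possible statement of its kind: among countable groups, $\Hyp(F)$ is as large as a poset of hyperbolic structures can be. Part (ii) shows that the poset of confining subsets $\Conf_{\chi_0}(F_n)$ is not a lattice, which answers \cite[Question 11.1]{BFFZ} in the negative. It is a lattice for abelian-by-cyclic groups \cite{ABR2}. Theorems \ref{B}, \ref{E} and \ref{F} also show that the quasi-parabolic structures of $F_n$ need not be quasi-trees and are never quasi-isometric to $\mathbb{H}^2$, as asked in \cite[Question 11.4]{BFFZ}, and they describe the lower part of the non-lamplike poset of \cite[Question 11.3]{BFFZ}. We do not list all elements of $\X_+$; by part (i), such a list would contain every $\Hyp(\Lambda)$.

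\medskip

In place of confining subsets we use functions on the whole group, which we call \emph{gauges}. They are a reformulation of the theory of Caprace, Cornulier, Monod and Tessera \cite{CCMT} that requires no splitting. They can also be seen as a coarse version of Brown's valuations \cite{Bro}, and for metabelian groups they are close to the pseudo-valuations of \cite{ABR2}.

\subsection*{Outline}
Section~\ref{sec:gauges} develops gauges. Theorem~\ref{A} is proved in Section~\ref{sec:global} and Theorem~\ref{B} in Section~\ref{sec:coordinates}. Section~\ref{sec:thompson} contains the proofs of Theorems \ref{C} and \ref{D}. Sections \ref{sec:minimal} and \ref{sec:large} prove Theorems \ref{E} and \ref{F}, and Section~\ref{sec:questions} records what remains open.

\section{Hyperbolic actions and gauges}\label{sec:gauges}

In this section $G$ is an arbitrary group. We fix terminology, and then encode quasi-parabolic structures by functions on $G$.

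\subsection{Background}

Let $X$ be a hyperbolic structure on $G$, represented by a geodesic space with base point $o$. A set $B\subseteq G$ is \emph{bounded in $X$} if $Bo$ is bounded. Every structure is represented by a Cayley graph \cite[Section 3]{ABO}, so $X\preccurlyeq Y$ if and only if every set bounded in $Y$ is bounded in $X$. If $N$ is a normal subgroup, then the structures on $G/N$ pull back to exactly those structures on $G$ in which $N$ is bounded, as one sees by replacing a generating set $S$ with $SN$. We call them \emph{inherited from $G/N$}.

A \emph{pseudocharacter} is a homogeneous quasimorphism $G\to\R$, and a \emph{character} is a homomorphism $G\to\R$. Two of them are \emph{equivalent} if they differ by a positive scalar. A pseudocharacter is conjugation invariant, is additive on commuting elements, and descends to $G/N$ if it vanishes on $N$.

\begin{cit}[{\cite[Section 3]{CCMT}, \cite[Section 4]{ABO}}]\label{cit:actions}
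Let $G$ act by isometries on a geodesic hyperbolic space.
\begin{enumerate}
\item If the orbits are unbounded and there is no loxodromic element, then $G$ has exactly one limit point and the action is not cobounded. A cobounded action is elliptic, lineal or non-elementary. A non-elementary action is quasi-parabolic if it fixes a boundary point. Otherwise it is of general type, and $G$ has a non-abelian free subgroup.
\item Suppose that $G$ fixes a boundary point $\xi$. Let $x_n\to\xi$, and set $b(x)=\limsup_n(d(o,x_n)-d(x,x_n))$. There is a pseudocharacter $\beta$, the \emph{Busemann pseudocharacter}, with $b(gx)=b(x)+\beta(g)+O(1)$ uniformly in $g$ and $x$. An element $g$ is loxodromic if and only if $\beta(g)\ne0$, and then $\xi$ is attracting if and only if $\beta(g)>0$.
\item Oriented lineal structures correspond bijectively to non-zero pseudocharacters up to non-zero scalars. A set is bounded in the structure $\ell(\beta)$ associated to $\beta$ if and only if $\beta$ is bounded on it. Distinct lineal structures are incomparable.
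\end{enumerate}
\end{cit}

Since $b$ is $1$-Lipschitz, $|\beta(g)|$ is at most the stable translation length of $g$. We will also use that an element commuting with a loxodromic fixes both of its endpoints. The next lemma is a simple case of the principle that a pseudocharacter is determined by its positive cone; compare \cite{BSH}.

\begin{lemma}\label{lem:sign}
Let $\beta\neq0$ and $\beta'$ be pseudocharacters such that $\beta(g)>0$ implies $\beta'(g)\ge0$. Then $\beta'=c\beta$ for some $c\ge0$.
\end{lemma}

\begin{proof}
Fix $a$ with $\beta(a)>0$ and let $c=\beta'(a)/\beta(a)$. Given $g$, choose integers $m_n=n\beta(g)/\beta(a)+O(1)$ with $\beta(g^na^{-m_n})>0$. Then $n\beta'(g)-m_n\beta'(a)$ is bounded below, so $\beta'(g)\ge c\beta(g)$. Applying this to $g^{-1}$ gives equality.
\end{proof}

\subsection{Gauges}

\begin{definition}[Gauge]
Let $\beta$ be a non-zero pseudocharacter. A \emph{$\beta$-gauge} is a function $\nu\colon G\to[0,\infty)$ such that, for some constant $C\geq0$ and all $g,h\in G$,
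\begin{align}
\nu(g^{-1})&=\nu(g)-\beta(g),\tag{G1}\label{G1}\\
\nu(gh)&\le\max\{\nu(g),\,\beta(g)+\nu(h)\}+C.\tag{G2}\label{G2}
\end{align}
We write $|g|_\nu=\nu(g)+\nu(g^{-1})=2\nu(g)-\beta(g)$.
\end{definition}

One should think of $\nu(g)$ as the height at which the rays from $o$ and $go$ to the fixed boundary point merge. Note that $\nu\ge\beta$ by \eqref{G1}. Two applications of \eqref{G2} give
\begin{equation}\label{eq:three}
\nu(fgh)\le\max\{\nu(f),\ \beta(f)+\nu(g),\ \beta(f)+\beta(g)+\nu(h)\}+2C.
\end{equation}

\begin{lemma}\label{lem:estimates}
Let $\nu$ be a $\beta$-gauge, and let $\beta(a)>0$ and $\beta(k)=0$.
\begin{enumerate}
\item The constant $C_a:=\sup_{n\ge0}\nu(a^{-n})$ is finite.
\item For all $g$ we have $\nu(gkg^{-1})\le\max\{\nu(g),\beta(g)+\nu(k)\}+2C$.
\item If $k$ commutes with $a$, then $\nu(k)\le C_a+2C$.
\item Given $g$, let $i=\lceil\nu(g)/\beta(a)\rceil$ and $j=\lceil\nu(g^{-1})/\beta(a)\rceil$, and write $g=a^iqa^{-j}$. Then $|q|_\nu$ is bounded independently of $g$.
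\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\nu(a^{-n-1})\le\max\{\nu(a^{-1}),\nu(a^{-n})-\beta(a)\}+C$. If $\beta(a)\ge C$, induction gives $\nu(a^{-n})\le\nu(a^{-1})+C$ for $n\geq1$. In general, apply this to a power of $a$ and use \eqref{G2}.

(ii) This is \eqref{eq:three} together with \eqref{G1}.

(iii) Apply (ii) to $k=a^{-n}ka^n$ and let $n\to\infty$.

(iv) By \eqref{G1}, $\nu(a^j)\le j\beta(a)+C_a$ and $|\beta(g)+(j-i)\beta(a)|\le\beta(a)$. So \eqref{eq:three} gives $\nu(a^{-i}ga^j)\le C_a+\beta(a)+2C$. The same bound holds for $q^{-1}=a^{-j}g^{-1}a^i$.
\end{proof}

In the notation of (iv), we call $1,a,\dots,a^i,ga^j,\dots,ga,g$ the \emph{standard path} to $g$. Part (ii) of the following proposition is the counterpart of the comparison criterion for confining subsets in \cite[Section 2]{BFFZ}.

\begin{proposition}\label{prop:gauges}
Let $\nu$ and $\nu'$ be $\beta$-gauges.
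\begin{enumerate}
\item There is a hyperbolic structure $[\nu]$ whose bounded sets are those on which $|\cdot|_\nu$ is bounded. Standard paths are uniform quasi-geodesics in it.
\item We have $[\nu']\preccurlyeq[\nu]$ if and only if $\nu'\le\nu+O(1)$.
\item Every non-elliptic structure dominated by $[\nu]$, including $[\nu]$ itself, is either $\ell(\beta)$ or quasi-parabolic with Busemann pseudocharacter equivalent to $\beta$.
\item Every quasi-parabolic structure with Busemann pseudocharacter equivalent to $\beta$ is given by a $\beta$-gauge.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $d(x,y)=|x^{-1}y|_\nu$ and $m(x,y)=\frac12(d(x,y)+\beta(x)+\beta(y))$ for $x,y\in G$. Then $m$ is symmetric and equals $\beta(x)+\nu(x^{-1}y)+O(1)$. So there is $C'$ with
\[
m(x,y)\ge\beta(x)-C'\qquad\text{and}\qquad m(x,z)\le\max\{m(x,y),m(y,z)\}+C'.
\]
These inequalities give the triangle inequality for $d$ up to a constant. Given pairs $x,y$ and $z,w$, label them so that $m(x,z)$ is the smallest of $m(x,z)$, $m(x,w)$, $m(y,z)$, $m(y,w)$. Then $m(x,y)\le m(y,z)+C'$ and $m(z,w)\le m(x,w)+C'$. Adding these, the terms in $\beta$ cancel, and we obtain Gromov's four-point condition for $d$. Thus, after adding a constant off the diagonal, $d$ is a left-invariant hyperbolic metric.

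By Lemma~\ref{lem:estimates}, $|a^n|_\nu=|n|\beta(a)+O(1)$, the middle step of a standard path is bounded, and $(i+j)\beta(a)=|g|_\nu+O(1)$. So standard paths are geodesics up to a uniform additive error. It follows that for large $R$ the set $\{g:|g|_\nu\le R\}$ generates $G$, and that its Cayley graph is quasi-isometric to $(G,d)$. Hyperbolicity is a quasi-isometry invariant of roughly geodesic spaces \cite{BoS}, so this graph is hyperbolic.

(ii) One direction is clear. Suppose that $[\nu']\preccurlyeq[\nu]$, and write $g=a^iqa^{-j}$ as in Lemma~\ref{lem:estimates}(iv) for $\nu$. Then $|q|_{\nu'}$ is uniformly bounded, and \eqref{eq:three} gives $\nu'(g)\le i\beta(a)+O(1)=\nu(g)+O(1)$.

(iii) Let $X\preccurlyeq[\nu]$ be non-elliptic. For every $g$ we have $2^{-n}|g^{2^n}|_\nu\to|\beta(g)|$. This follows from Lemma~\ref{lem:estimates}(i) if $\beta(g)\ne0$, and from $\nu(g^{2^n})\le\nu(g)+nC$ otherwise. So stable translation lengths in $X$ are at most $K|\beta|$ for some $K$, and $X$ has a loxodromic $a$ with $\beta(a)>0$. By \eqref{eq:three}, the sequence $(a^{-n}ga^n)_{n\ge0}$ is bounded for each $g$, so $G$ fixes the attracting point of $a$. The Busemann pseudocharacter $\beta'$ at this point satisfies $\beta'(a)>0$ and $|\beta'|\le K|\beta|$. Lemma~\ref{lem:sign}, applied to $\beta'+K\beta$, shows that $\beta'$ is equivalent to $\beta$.

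(iv) Rescale the metric so that $\beta$ is the Busemann pseudocharacter, and set $\nu(g)=\frac12(d(o,go)+\beta(g))\ge0$. Then \eqref{G1} holds and $|g|_\nu=d(o,go)$. In the notation of Citation~\ref{cit:actions}(ii), the quantity $m(x,y)=\frac12(d(x,y)+b(x)+b(y))$ equals $d(o,x_n)-(x|y)_{x_n}+O(1)$ for large $n$, where $(x|y)_{x_n}$ is the Gromov product. By hyperbolicity,
\[
m(o,gho)\le\max\{m(o,go),m(go,gho)\}+O(1),
\]
which is \eqref{G2}.
\end{proof}

\begin{remark}\label{rem:tree}
If $\nu$ is unbounded on a set on which $\beta$ vanishes, then $[\nu]\ne\ell(\beta)$, so $[\nu]$ is quasi-parabolic. If $\beta$ is a character, $C=0$ and $\nu(1)=0$, then the proof of (i) shows that $d$ is a $0$-hyperbolic pseudometric. It therefore spans an $\R$-tree on which $G$ acts \cite[Chapter 2]{Chi}. The standard paths show that this action is cobounded, so it represents $[\nu]$.
\end{remark}

\section{Global structure}\label{sec:global}

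In this section we prove Theorem~\ref{A}. From now on, $G\le\Homeo^+(\R)$ has no global fixed point, so all of its orbits are unbounded in both directions. Homeomorphisms act on the left, which reverses the sign convention of \cite{BFFZ}. Note that if $G$ has cut-offs, then $G_c$ has no global fixed point either.

\begin{lemma}\label{lem:drift}
Any two drifts at $+\infty$ are equivalent, and they vanish on elements that are the identity near $+\infty$. The same holds at $-\infty$.
\end{lemma}

\begin{proof}
Let $\beta,\beta'$ be drifts at $+\infty$. An element and its inverse cannot both move all large points to the right. So $\beta(g)>0$ implies $\beta'(g)\ge0$, and Lemma~\ref{lem:sign} applies. The second claim follows by applying the definition to $g$ and $g^{-1}$.
\end{proof}

Let $\nu$ be a $\beta$-gauge, where $\beta$ vanishes on $G_c$. For an interval $J$, define
\[
h(J)=\sup\{\nu(k): k\in G_c\text{ is supported in }J\}\in[0,\infty].
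\]
This is monotone in $J$, and Lemma~\ref{lem:estimates}(ii) gives
\begin{equation}\label{eq:h}
h(g(J))\le\max\{\nu(g),\beta(g)+h(J)\}+2C.
\end{equation}
The following observation drives the whole proof.

\begin{lemma}[Trapping]\label{lem:trap}
If $h(J)<\infty$, $\beta(g)>0$ and $g(J)\subseteq J$, then $h(J)\le C_g+2C$.
\end{lemma}

\begin{proof}
We have $J\subseteq g^{-n}(J)$, so $h(J)\le\max\{C_g,h(J)-n\beta(g)\}+2C$ by \eqref{eq:h}. Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:ends}
Suppose that $\nu$ is unbounded on $G_c$, and that $\beta$ vanishes on $G_c$ but not on $G^\circ$.
\begin{enumerate}
\item We have $h(K)<\infty$ for every compact interval $K$.
\item If $\beta$ is not a drift at $-\infty$, then $h((-\infty,y])<\infty$ for all $y$, and $\beta$ is a drift at $+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\in G^\circ$ with $\beta(a)>0$. Let $c\in G_c$ agree with $a$ on $K$. Then $c^{-1}a$ commutes with every element supported in $K$, and $\beta(c^{-1}a)=\beta(a)>0$. Lemma~\ref{lem:estimates}(iii) gives (i).

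Next we claim that $G_c$ has no global fixed point. Its fixed set is $G$-invariant, so if non-empty it is unbounded in both directions. It is also fixed pointwise by $a$. Then $a$ preserves arbitrarily large compact intervals, and Lemma~\ref{lem:trap} bounds $\nu$ on $G_c$, a contradiction.

Suppose that $\beta$ is not a drift at $-\infty$. There is $g$ with $\beta(g)>0$ and $g(x_n)\ge x_n$ for a sequence $x_n\to-\infty$. Given $y$, the claim lets us multiply $g$ on the left by an element of $G_c$ so that $g(y)\le y$. This changes neither $\beta(g)$ nor the germ of $g$ at $-\infty$. For large $n$, the element $g$ now maps $[x_n,y]$ into itself. By (i) and Lemma~\ref{lem:trap}, $h((-\infty,y])\le C_g+2C$.

If $\beta$ were not a drift at $+\infty$ either, there would be $f$ with $\beta(f)>0$ and $f(y_n)\le y_n$ for a sequence $y_n\to+\infty$. Lemma~\ref{lem:trap} would give $h((-\infty,y_n])\le C_f+2C$ for all $n$, and $\nu$ would be bounded on $G_c$.
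\end{proof}

The first step of the next proof is a commutation argument of the kind used in \cite{Gen,NL}.

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $k\in G_c$ is loxodromic in $X$, and let $g\in G$. Some conjugate $k'$ of $k$ is supported to the right of the supports of both $k$ and $gkg^{-1}$. It commutes with both, so the three loxodromics have the same pair of endpoints. Hence $G$ preserves this pair, which is impossible because $X$ is non-elementary.

So $G_c$ has no loxodromic element. It is unbounded, since $X$ is not inherited from $G/G_c$. It therefore has a unique limit point, which $G$ fixes by normality. Thus $X$ is quasi-parabolic, and its Busemann pseudocharacter $\beta$ vanishes on $G_c$. Write $X=[\nu]$ using Proposition~\ref{prop:gauges}(iv). If $\beta$ does not vanish on $G^\circ$, then it is a drift at one of the ends by Proposition~\ref{prop:ends}(ii).
\end{proof}

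\begin{example}[Arithmetic structures]\label{ex:adic}
Let $G$ be the group of piecewise linear orientation preserving homeomorphisms $g$ of $[0,1]$ with breakpoints in $\Z[1/6]$, all of whose slopes lie in a single coset $3^{-\beta(g)}2^{\Z}$. This group lies between $F$ and the Stein group $F_{2,3}$, and we view it as acting on $(0,1)\cong\R$. The character $\beta$ vanishes on $G_c$. It is non-zero, because of the element with slope $3/2$ on $[0,1/3]$ and slope $3/4$ on $[1/3,1]$. Multiplying by elements of $F$ does not change $\beta$, so $\beta$ is not a drift at either end.

Let $M(g)$ be the largest $3$-adic absolute value of $q$ over the affine pieces $u\mapsto pu+q$ of $g$. By the ultrametric inequality, $\nu(g)=\log_3\max\{1,3^{\beta(g)},M(g)\}$ is a $\beta$-gauge. Take an element of $F$ supported in $[0,1/2]$ with slope $2$ at $0$, and conjugate it by the translation by $3^{-n}$. The result lies in $G_c$ and has the piece $u\mapsto2u-3^{-n}$. So $\nu$ is unbounded on $G_c$, and $[\nu]$ is a quasi-parabolic structure that is neither inherited from $G/G_c$ nor in $\X_-\cup\X_+$.
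\end{example}

\section{Linearizing coordinates}\label{sec:coordinates}

In this section we prove Theorem~\ref{B}, and $G$ and $\beta$ are as in its statement. By Proposition~\ref{prop:gauges} and Lemma~\ref{lem:drift}, the elements of $\X_+$ are the structures $[\nu]$, where $\nu$ is a $\beta$-gauge that is unbounded on $G_c$.

Let $\Phi$ be a linearizing coordinate of exponent $s$. Then
\[
\|gh\|_\Phi\le\|g\|_\Phi+e^{s\beta(g)}\|h\|_\Phi\qquad\text{and}\qquad\|g^{-1}\|_\Phi=e^{-s\beta(g)}\|g\|_\Phi.
\]
It follows that
\[
\nu_\Phi(g)=\tfrac1s\log\max\{1,e^{s\beta(g)},\|g\|_\Phi\}
\]
is a $\beta$-gauge, with $C=\frac1s\log2$. It is unbounded on $G_c$, since $\|k\|_\Phi\ge\Phi(k(0))-\Phi(0)$ for $k\in G_c$. So $Y_\Phi:=[\nu_\Phi]$ lies in $\X_+$.

\begin{lemma}\label{lem:displacement}
Let $[\nu]\in\X_+$. For every $R$, the set $\{g(0):\nu(g)\le R\}$ is bounded above.
\end{lemma}

\begin{proof}
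By Proposition~\ref{prop:ends}, $h((-\infty,y])$ is finite, and it tends to infinity with $y$. If $\nu(g)\le R$, then $\beta(g)\le R$, and \eqref{eq:h} gives $h((-\infty,g(0)])\le R+h((-\infty,0])+2C$.
\end{proof}

\begin{proposition}\label{prop:floor}
Let $[\nu]\in\X_+$. There is a linearizing coordinate $\Phi$ with $\nu_\Phi\le\nu$.
\end{proposition}

\begin{proof}
We adapt Frink's metrization argument \cite{Fri}. Choose $s>0$ with $e^{2sC}\le2$. To a factorization $g=g_1\cdots g_n$ associate the weights
\[
w_i=e^{s(\beta(g_1\cdots g_{i-1})+\nu(g_i))}
\]
and their sum $S$. We claim that $e^{s\nu(g)}\le2S$, by induction on $n$. Choose $j$ such that $\sum_{i<j}w_i$ and $\sum_{i>j}w_i$ are both at most $S/2$, and write $g=ug_jv$ accordingly. By induction, $e^{s\nu(u)}\le S$ and $e^{s(\beta(ug_j)+\nu(v))}\le S$, where empty factors are omitted. Also $w_j\le S$. Now \eqref{eq:three} gives $e^{s\nu(g)}\le e^{2sC}S\le2S$.

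Let $N(g)$ be the infimum of $S$ over all factorizations of $g$. Then
\[
\tfrac12e^{s\nu(g)}\le N(g)\le e^{s\nu(g)}\qquad\text{and}\qquad N(gf)\le N(g)+e^{s\beta(g)}N(f).
\]
Define
\[
\Phi(x)=\inf\{N(f): f\in G,\ f(0)\ge x\}.
\]
This function is finite and non-decreasing, and it is unbounded by Lemma~\ref{lem:displacement}. If $f(0)\ge x$ then $gf(0)\ge g(x)$, so
\[
\Phi(g(x))\le e^{s\nu(g)}+e^{s\beta(g)}\Phi(x).
\]
Apply this to $g^{-1}$ and the point $g(x)$, multiply by $e^{s\beta(g)}$, and use \eqref{G1}. We get $e^{s\beta(g)}\Phi(x)\le e^{s\nu(g)}+\Phi(g(x))$. Hence $\|g\|_\Phi\le e^{s\nu(g)}$, and $\nu_\Phi\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Only the last sentence remains. Let $[\nu]\in\X_+$, and let $\Phi$ be as in Proposition~\ref{prop:floor}. Given $R$, choose $k\in G_c$ with $\Phi(k(0))-\Phi(0)\ge e^{sR}$. For $n\ge1$ we have $k^n(0)\ge k(0)$, so $\nu(k^{\pm n})\ge R$. On the other hand, $\langle k\rangle$ is bounded by Proposition~\ref{prop:ends}(i). Thus, for every $R$, some bounded set is infinite and $R$-separated. This cannot happen in a space quasi-isometric to a proper one.
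\end{proof}

\begin{example}[Diffeomorphisms]\label{ex:diff}
The groups $\Diff^r_+([0,1])$, $r=1,2$, have cut-offs. The character $\beta(g)=-\log g'(1)$ is a drift at $1$ but not at $0$. For $r=2$, Taylor's formula shows that $\Phi(u)=1/(1-u)$ is a linearizing coordinate.

For $r=1$ there is none. Suppose that $\Phi$ is one, of exponent $s$. Iterating an element that halves $1-u$ near $1$, we get $\Phi(u)\ge c(1-u)^{-s}$ near $1$, for some $c>0$. If $g'(1)=1$ then $\Phi(g^n(u))=O(n)$, so $g^n(u)$ approaches $1$ at most polynomially fast. But in the coordinate $v=1-u$, the germ $v\mapsto\exp(-\sqrt{1+\log^2v})$ is $C^1$ with derivative $1$ at $0$, and its orbits decay like $e^{-\sqrt n}$.
\end{example}

\section{Groups of Thompson type}\label{sec:thompson}

In this section we prove Theorems \ref{C} and \ref{D}, after checking that the promised examples are covered.

\subsection{Examples}

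\begin{lemma}\label{lem:cutoff}
Suppose that $[G,G]\le G_c$, or that $G_c$ has no global fixed point. Then $G^\circ$ contains every element that is the identity near one of the ends.
\end{lemma}

\begin{proof}
Say that $g$ is supported in $(-\infty,y]$, and let $K$ be compact. Choose $f$ with $f(y)<\min K$, in $G$ in the first case and in $G_c$ in the second. Then $gfg^{-1}f^{-1}$ lies in $G_c$ and agrees with $g$ on $K$.
\end{proof}

\begin{example}\label{ex:thompson}
Let $G$ be a group of piecewise linear orientation preserving homeomorphisms of $[0,1]$, with finitely many breakpoints each, and without a global fixed point in $(0,1)$. Identify $(0,1)$ with $\R$ by a homeomorphism equal to $\log u$ near $0$ and to $-\log(1-u)$ near $1$. The germs become translations, with $\chi_-(g)=-\log g'(0)$ and $\chi_+(g)=-\log g'(1)$. Suppose that these characters are non-zero and \emph{independent}, meaning that their kernels generate $G$. Then they are linearly independent, and $G$ is of Thompson type by Lemma~\ref{lem:cutoff}.

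This applies to the Bieri--Strebel groups \cite{BiS} with slopes in a non-trivial group $S\le\R_{>0}$ and breakpoints in a $\Z[S]$-module $A\subseteq\R$ containing $1$. Indeed, let $u<v$ be points of the dense set $A\cap[0,1]$, let $p\in S\setminus\{1\}$, and let $\varepsilon\in A$ be small and positive. There is an element supported in $[u,v]$ with slope $p$ on $[u,u+\varepsilon]$, slope $1/p$ on $[v-p\varepsilon,v]$ and slope $1$ in between. It moves every point of $(u,v)$. These elements show that the group is locally moving and that $\chi_\pm$ are independent. A compact interval with other endpoints in $A$ is treated in the same way. Special cases are $F_n$, Cleary's group \cite{Cle} and the Stein groups \cite{Ste}.

The small Lodha--Moore group \cite{LM} is generated by three homeomorphisms $a,b,c$ of $\R$. Here $a(x)=x+1$, the element $b$ is the identity on $(-\infty,0]$ and equals $a$ on $[1,\infty)$, and $c$ is supported in $[0,1]$. The action of $\langle a,b\rangle$ is conjugate to the standard action of $F$. So this group is locally moving, and the generators $ab^{-1},b,c$ show that it is of Thompson type.
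\end{example}

\subsection{The largest structure}

Let $G$ be of Thompson type. Then $[G,G]\le G_c$, and $\chi_\pm$ is a drift at $\pm\infty$ and not at the other end. Write $\chi=\chi_+$ and $P=\chi(G)$. For $g\in G$, set
\[
E(g)=\{y\in\R: g^{-1}(y)\ne y-\chi(g)\}.
\]
This set is open and bounded above, and for $g\in G_c$ it is the set of points moved by $g$. We have
\[
E(g^{-1})=E(g)-\chi(g)\qquad\text{and}\qquad E(gh)\subseteq E(g)\cup(E(h)+\chi(g)).
\]

\begin{definition}[Tree structures]\label{def:trees}
Let $u\colon\R\to[0,\infty]$ be $P$-invariant and not identically $\infty$. Set
\[
\nu_u(g)=\max\Big\{0,\ \chi(g),\ \sup_{y\in E(g)}(y-u(y))\Big\}.
\]
By the formulas above, this is a $\chi$-gauge with $C=0$. It is unbounded on $G_c$, because $G_c$ has no global fixed point. So $[\nu_u]$ lies in $\X_+$ and is represented by an $\R$-tree (Remark~\ref{rem:tree}).

For $u=0$ we write $\nu_T$ for the gauge and $T_+$ for the structure. If $u$ is $0$ on $t+P$ and $\infty$ elsewhere, we write $\nu_{L,t}$ and $L_t$.
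\end{definition}

If $P$ is dense, then $L_t=T_+$, because $E(g)$ is open.

\begin{proposition}\label{prop:largest}
The structure $T_+$ is the largest element of $\X_+$.
\end{proposition}

\begin{proof}
Let $[\nu]\in\X_+$, and fix $b$ with $\chi(b)>3C$. Suppose that $|g|_{\nu_T}\le R$. Then $|\chi(g)|\le R$, and $g^{\pm1}$ are translations on $[R,\infty)$. So $k=gb^{-1}g^{-1}b\in G_c$ is supported in $(-\infty,y]$, where $y$ depends only on $R$ and $b$. Since $g=k\cdot b^{-1}gb$, the inequalities \eqref{G2} and \eqref{eq:three} give
\[
\nu(g)\le\max\{h((-\infty,y]),\ \nu(b^{-1})+R,\ \nu(g)-\chi(b)\}+3C.
\]
The last term cannot realize the maximum, and the first is finite by Proposition~\ref{prop:ends}. So $\nu(g)$, and hence $|g|_\nu$, is bounded in terms of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The abelian group $G/G_c$ has no non-elementary structure. So Theorem~\ref{A} gives (i), and shows that every quasi-parabolic structure lies in $\X_-\cup\X_+$. By Proposition~\ref{prop:gauges}(iii), the two posets are disjoint and incomparable, and the only lineal structure below an element of $\X_\pm$ is $\ell(\chi_\pm)$. It does lie below, since $|\chi_\pm|\le|\cdot|_\nu$. The maximum of two gauges is a gauge, and it represents their join by Proposition~\ref{prop:gauges}(ii). Proposition~\ref{prop:largest} and its mirror image complete (ii).

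For (iii), we first show that every pseudocharacter $\beta$ is a character, by the standard argument with commuting conjugates (see \cite{FFL}). Let $f,g\in G_c$. A product of $m$ conjugates of $[f,g]$, taken so that the conjugates of the pair $f,g$ have disjoint supports, is a single commutator. So $m\beta([f,g])$ is bounded in $m$, and $\beta([f,g])=0$. The defect of a pseudocharacter is its supremum on commutators \cite[Lemma 2.24]{Cal}, so $\beta$ vanishes on $[G_c,G_c]$. The quotient $G/[G_c,G_c]$ is solvable, and pseudocharacters of amenable groups are characters \cite[Proposition 2.65]{Cal}.

Finally, suppose that a lineal structure is not oriented. Let $\beta$ be the Busemann pseudocharacter of the index two subgroup fixing the two limit points, and let $g$ swap them. Conjugation by $g$ negates $\beta$. So if $\beta(b)$ is large, then $k=bgb^{-1}g^{-1}\in G_c$ has $\beta(k)>0$. Let $c\in G_c$ agree with $g$ on the support of $k$. Then $ckc^{-1}=gkg^{-1}$, so $c$ swaps the limit points too. But $c$ commutes with some conjugate of the loxodromic $k$, a contradiction. Now (iii) follows from Citation~\ref{cit:actions}(iii).
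\end{proof}

\subsection{The big Lodha--Moore group}

This is the group $G$ obtained from the small one by adjoining $d_+$ and $d_-$, where $d_+$ is $x\mapsto2x$ on $[0,\infty)$, the element $d_-$ is $x\mapsto2x$ on $(-\infty,0]$, and each is the identity elsewhere \cite{LM}. It contains the group
\[
B=\{x\mapsto2^nx+q: n\in\Z,\ q\in\Z[1/2]\}\cong BS(1,2).
\]
Taking germs gives $G/G_c\cong B\times B$, and $G$ has cut-offs by Lemma~\ref{lem:cutoff}. Let $\lambda_\pm(g)$ be the logarithm of the slope of $g$ near $\pm\infty$. It is a drift at $\pm\infty$.

\begin{cit}[\cite{AR}]\label{cit:BS}
The group $B$ has exactly two non-elementary structures: its action on the upper half-plane by the same formulas, and its action on the Bass--Serre tree.
\end{cit}

The Busemann character of the first is the logarithm of the slope, and that of the second is its negative.

\begin{proof}[Proof of Theorem~\ref{D}]
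A non-elementary structure on the solvable group $B\times B$ is quasi-parabolic, and its Busemann pseudocharacter is non-zero on some factor. If both factors contained loxodromics, the whole group would preserve their common endpoints. So the other factor is bounded, by Lemma~\ref{lem:estimates}(iii). By Theorem~\ref{A} and Citation~\ref{cit:BS}, every non-elementary structure on $G$ is therefore quasi-parabolic, with Busemann character $\lambda_+$, $\lambda_-$, $-\lambda_+$ or $-\lambda_-$. Each of the last two occurs only for the corresponding Bass--Serre tree. Structures with different characters are incomparable, by Proposition~\ref{prop:gauges}(iii). By symmetry, it remains to find an element of $\X_+$ that dominates $[\nu]$ for every $\lambda$-gauge $\nu$, where $\lambda=\lambda_+$.

Let $\gamma_g(x)=e^{\lambda(g)}x+q(g)$ be the germ of $g$ at $+\infty$, and let $\theta(g)\in[-\infty,\infty)$ be the infimum of those $y$ such that $g^{-1}$ is affine on $[y,\infty)$. We have
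\begin{gather*}
q(gh)=q(g)+e^{\lambda(g)}q(h),\qquad\theta(g^{-1})=e^{-\lambda(g)}(\theta(g)-q(g)),\\
\theta(gh)\le\max\{\theta(g),\ q(g)+e^{\lambda(g)}\theta(h)\}.
\end{gather*}
It follows that
\[
\nu_M(g)=\log\max\{1,\ e^{\lambda(g)},\ |q(g)|,\ \theta(g),\ \theta(g)-q(g)\}
\]
is a $\lambda$-gauge, with $C=\log4$. It is unbounded on $G_c$, so $[\nu_M]\in\X_+$.

Let $\nu$ be any $\lambda$-gauge, and suppose that $|g|_{\nu_M}\le R$. Write $g=k\gamma_g$, so that $k$ is supported in $(-\infty,e^R]$. All such $k$ commute with one fixed conjugate of $d_+$, so they form a bounded set in $[\nu]$ by Lemma~\ref{lem:estimates}(iii). The restriction of $\nu$ to $B$ is a gauge. By Citation~\ref{cit:BS}, it defines either the lineal structure or the action on the half-plane. In both cases the elements $\gamma_g$ form a bounded set, since $\lambda(g)$ and $q(g)$ are bounded. Hence $[\nu]\preccurlyeq[\nu_M]$.
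\end{proof}

\section{Minimal structures}\label{sec:minimal}

In this section we prove Theorem~\ref{E}. For the rest of the paper, $G$ is locally moving and of Thompson type. Thus a point of an open interval $J$ can be moved arbitrarily close to either end of $J$ by an element supported in $J$.

\begin{notation}
Fix $a\in G$ with $p_0:=\chi(a)>0$, and fix $y_0$ such that $a(x)=x+p_0$ for $x\ge y_0$. If $k\in G_c$ is supported in $[y_0,\infty)$ and $p=np_0$ with $n\ge0$, we write $k_p=a^nka^{-n}$. This is the \emph{translate} $x\mapsto k(x-p)+p$.
\end{notation}

\subsection{Homogeneous coordinates}

Call a positive non-decreasing function $\Phi$ \emph{homogeneous of exponent $s$} if $\Phi(x+p)=e^{sp}\Phi(x)$ for all $x\in\R$ and $p\in P$. Such a function is a linearizing coordinate, and
\begin{equation}\label{eq:hom}
\|g\|_\Phi=\sup_x|\Phi(g(x))-\Phi(x+\chi(g))|,\qquad\|k_p\|_\Phi=e^{sp}\|k\|_\Phi.
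\end{equation}
If $P$ is dense, then monotonicity forces $\Phi(x)=ce^{sx}$, and we write $Y_s=Y_\Phi$. The next proof is the usual Koenigs linearization.

\begin{lemma}\label{lem:homogeneous}
Every element of $\X_+$ dominates $Y_\Phi$ for some homogeneous $\Phi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{B}, it dominates $Y_\Psi$ for some linearizing coordinate $\Psi$, say of exponent $s$. For each $p\in P$, the function $\Psi(x+p)-e^{sp}\Psi(x)$ is bounded. For large $x$ this holds by definition, and $\Psi$ is bounded on left half-lines. So the functions $e^{-snp_0}\Psi(x+np_0)$ converge uniformly, at a geometric rate, to a homogeneous function $\Phi$ with $\Phi-\Psi$ bounded. Then $\nu_\Phi=\nu_\Psi+O(1)$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $\Phi$ be homogeneous of exponent $s$.
\begin{enumerate}
\item If $\Phi$ is discontinuous at $t$, then $L_t\preccurlyeq Y_\Phi$.
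\item If $\Phi$ is continuous and $0<\theta<1$, then $Y_{\Phi^\theta}$ is strictly dominated by $Y_\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta>0$ be the jump of $\Phi$ at $t$, and let $y\in E(g)\cap(t+P)$. For some $x$ close to $g^{-1}(y)$, the points $g(x)$ and $x+\chi(g)$ lie strictly on opposite sides of $y$. By \eqref{eq:hom}, $\|g\|_\Phi\ge\eta e^{s(y-t)}$. Hence $\nu_{L,t}\le\nu_\Phi+O(1)$.

(ii) The function $\Psi=\Phi^\theta$ is homogeneous of exponent $\theta s$. From $|v^\theta-w^\theta|\le|v-w|^\theta$ we get $\|g\|_\Psi\le\|g\|_\Phi^\theta$, so $\nu_\Psi\le\nu_\Phi$. For $k\in G_c$ supported in $[y_0,\infty)$, we also have $\|k\|_\Psi\le K\|k\|_\Phi$ with $K=\theta\Phi(y_0)^{\theta-1}$. If $\|k\|_\Phi>0$, then for large $p$,
\[
\nu_\Phi(k_p)-\nu_\Psi(k_p)=\frac{\log\|k\|_\Phi}{s}-\frac{\log\|k\|_\Psi}{\theta s}\ge\frac{1-\theta}{\theta s}\log\frac1{\|k\|_\Phi}-\frac{\log K}{\theta s}.
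\]
Since $\Phi$ is continuous, there are open intervals in $[y_0,\infty)$ on which its oscillation is positive and arbitrarily small. Elements supported in them give arbitrarily small positive values of $\|k\|_\Phi$. So $\nu_\Phi-\nu_\Psi$ is unbounded, and Proposition~\ref{prop:gauges}(ii) applies.
\end{proof}

\subsection{Quasi-trees}

\begin{proposition}\label{prop:quasitree}
If $[\nu]\in\X_+$ is represented by a quasi-tree, then it dominates some $L_t$.
\end{proposition}

\begin{proof}
For $c\ge\nu(1)$, let $B_c$ be the set of products $f=g_1\cdots g_n$ such that
\[
\chi(g_1\cdots g_{i-1})+\nu(g_i)\le c\qquad\text{for all }i.
\]
Concatenating translates of the standard paths to the $g_i$, we get a path with bounded steps from $1$ to $f$ on which $\chi\le c+O(1)$. In a quasi-tree, such a path passes uniformly close to every point of a given quasi-geodesic with the same endpoints. The standard path to $f$ contains a point where $\chi\ge\nu(f)$. Hence $\nu\le c+O(1)$ on $B_c$.

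By Lemma~\ref{lem:displacement}, $t(c):=\sup\{f(0):f\in B_c\}$ is finite. It is non-decreasing and tends to infinity, because the sets $B_c$ exhaust $G$. Suppose that $c\ge\nu(g^{-1})$ and that $c$ and $c+\chi(g)$ are at least $\nu(1)$. Prepending $g$ or $g^{-1}$ to a factorization shows that $gB_c=B_{c+\chi(g)}$. Therefore
\begin{equation}\label{eq:t}
g(t(c))=t(c+\chi(g)).
\end{equation}

Choose $c_0\ge\max\{\nu(1),\nu(a^{-1})\}$ with $t:=t(c_0)\ge y_0$. Then $t(c+p_0)=t(c)+p_0$ for $c\ge c_0$. Given $p\in P$ with $p\ge0$, apply \eqref{eq:t} to an element with $\chi=p$ and to $c=c_0+np_0$, with $n$ large. Subtracting $np_0$, we find that $t(c_0+p)=t+p$.

Now let $g\in G$, and let $p\in P$ with $p\ge\nu(g)$. Then $p-\chi(g)\ge\nu(g^{-1})\geq0$, and \eqref{eq:t} gives $g(t+p-\chi(g))=t+p$. In other words, $t+p\notin E(g)$. Hence $\nu_{L,t}\le\nu+|t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
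Suppose that $P$ is dense. The chain $(Y_s)$ is strictly increasing by Lemma~\ref{lem:dichotomy}(ii), and every element of $\X_+$ dominates one of its members by Lemma~\ref{lem:homogeneous}. So there are no minimal elements. The statement on quasi-trees follows from Propositions \ref{prop:largest} and \ref{prop:quasitree}, since $L_t=T_+$.

Suppose that $P$ is cyclic. A minimal element equals some $Y_\Phi$ with $\Phi$ homogeneous, by Lemma~\ref{lem:homogeneous}. Lemma~\ref{lem:dichotomy} shows that $\Phi$ is discontinuous, and then that $Y_\Phi=L_t$ for some $t$.

Conversely, let $X\preccurlyeq L_t$ lie in $\X_+$, and let $Y_\Phi\preccurlyeq X$ with $\Phi$ homogeneous. Let $J\subseteq[y_0,\infty)$ be a component of $\R\setminus(t+P)$. If $\Phi$ is not constant on $J$, then some $k$ supported in $J$ has $\|k\|_\Phi>0$. Its translates satisfy $\nu_{L,t}(k_p)=0$ and $\nu_\Phi(k_p)\to\infty$, a contradiction. So $\Phi$ is constant on $J$, and by homogeneity it is discontinuous at $t$. Thus $L_t\preccurlyeq Y_\Phi\preccurlyeq X$, and $L_t$ is minimal.

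If $t'\notin t+P$, take $k$ supported in $J$ that moves a point of $t'+P$. Its translates are bounded in $L_t$ and unbounded in $L_{t'}$, so $L_t\ne L_{t'}$. The statement on quasi-trees is Proposition~\ref{prop:quasitree}.
\end{proof}

\section{Largeness and meets}\label{sec:large}

In this section we prove the two parts of Theorem~\ref{F}.

\subsection{Largeness}

Let $W\colon[0,\infty)\to[0,\infty)$ be non-decreasing and $1$-Lipschitz, with $W(0)=0$. Write $\log^+=\max\{\log,0\}$, and set
\[
\delta_W(x,y)=\max\{x,y\}-W\Big(\log^+\frac1{|x-y|}\Big)\quad\text{for }x\ne y,\qquad\delta_W(x,x)=-\infty.
\]
We claim that $\delta_W(x,z)\le\max\{\delta_W(x,y),\delta_W(y,z)\}+2$. Let $x<z$ and $\rho=\frac12\min\{z-x,1\}$. If $y\le z-\rho$, then $\delta_W(y,z)\ge z-W(\log\frac1\rho)$. Otherwise $y-x\ge\rho$, and $\delta_W(x,y)\ge z-\frac12-W(\log\frac1\rho)$. Since $z-W(\log\frac1\rho)\ge\delta_W(x,z)-\log2$, the claim follows. We also have $\delta_W(x+p,y+p)=\delta_W(x,y)+p$. Therefore
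\[
\nu_W(g)=\max\Big\{0,\ \chi(g),\ \sup_x\delta_W(g(x),x+\chi(g))\Big\}
\]
is a $\chi$-gauge, with $C=2$.

\begin{lemma}\label{lem:moduli}
The structure $[\nu_W]$ lies in $\X_+$, and $[\nu_W]\preccurlyeq[\nu_{W'}]$ if and only if $W'\le W+O(1)$. If $W$ is unbounded, then $[\nu_W]$ dominates no $L_t$.
\end{lemma}

\begin{proof}
Let $0<r\le1$ and $y\ge y_0$. Choose $k$ supported in $[y,y+r]$ that moves the point $y+r/4$ past $y+3r/4$. For large $p$ we have
\[
\big|\nu_W(k_p)-\big(y+p-W(\log\tfrac1r)\big)\big|\le1.
\]
So $\nu_W$ is unbounded on $G_c$, and $\nu_W\le\nu_{W'}+K$ implies $W'\le W+K+2$. The converse implication is clear, and Proposition~\ref{prop:gauges}(ii) gives the first assertion.

If we choose $y$ so that $y+r/4\in t+P$, then $\nu_{L,t}(k_p)\ge y+p$. For unbounded $W$, letting $r\to0$ shows that $\nu_{L,t}-\nu_W$ is not bounded above.
\end{proof}

We now encode word metrics by such functions $W$. This is in the spirit of the universality of the order of bounded domination among $K_\sigma$ quasi-orders \cite{Ros}.

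\begin{proof}[Proof of Theorem~\ref{F}(i)]
For a generating set $S$ of $\Lambda$, let $f_S(\lambda)=\log(1+|\lambda|_S)$. Then $S$ is dominated by $S'$ if and only if $f_S\le f_{S'}+O(1)$. Enumerate the pairs consisting of an element of $\Lambda$ and a positive integer as $(\lambda_j,m_j)$. Cut $[0,\infty)$ into consecutive intervals $[n_j,n_j+2m_j]$. Define
\[
W_S(n_j)=\frac{n_j}2,\qquad W_S(n_j+m_j)=\frac{n_j}2+m_j-\min\{f_S(\lambda_j),m_j\},
\]
and interpolate affinely. All slopes lie in $[0,1]$, and $W_S$ is unbounded. Moreover,
\[
\sup(W_{S'}-W_S)=\sup(f_S-f_{S'}),
\]
because each $\lambda$ occurs with arbitrarily large $m_j$. By Lemma~\ref{lem:moduli}, the map $[S]\mapsto[\nu_{W_S}]$ is a well defined order embedding of $\Hyp(\Lambda)$ into $\X_+$, and no structure in its image dominates any $L_t$. Theorem~\ref{E} and Proposition~\ref{prop:quasitree} give the remaining claims.
\end{proof}

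\subsection{Failure of meets}

\begin{proof}[Proof of Theorem~\ref{F}(ii)]
Rescale the line so that $P=\Z$. Choose disjoint closed intervals $J_i\subseteq(0,1)$, $i\ge1$, and points $z_{i,1}<\dots<z_{i,2^i}$ in the interior of $J_i$. We say that each point of $z_{i,j}+\Z$ is \emph{marked}, with \emph{level} $i$ and with the parity of $j$. Between two marked points of the same parity there is one of the other parity.

For $\varepsilon\in\{0,1\}$, let $u_\varepsilon$ be $0$ at the marked points of parity $\varepsilon$, let it be $i^2$ at the other marked points of level $i$, and let it be $\infty$ at unmarked points. We will show that the tree structures $X_\varepsilon=[\nu_{u_\varepsilon}]$ have no meet.

Fix $s>0$. Give a marked point $z$ of level $i$ the weight $e^{s(z-i^2)}$, and let $\Phi_s(x)$ be the total weight of the marked points in $(-\infty,x]$. This is finite, since $\sum_i2^ie^{-si^2}<\infty$, and it is homogeneous of exponent $s$.

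We claim that $Y_{\Phi_s}\preccurlyeq X_\varepsilon$. Let $g\in G$ and $c=\nu_{u_\varepsilon}(g)$. The points moved by the homeomorphism $\bar g(y)=g^{-1}(y)+\chi(g)$ are those of $E(g)$, and by \eqref{eq:hom},
\[
\|g\|_{\Phi_s}=\sup_y|\Phi_s(y)-\Phi_s(\bar g(y))|.
\]
Each of these differences is the total weight of a half-open interval with endpoints $y$ and $\bar g(y)$. This interval contains no fixed point of $\bar g$, so each marked point $z$ in it satisfies $z-u_\varepsilon(z)\le c$. Those with $z\le c$ have total weight at most $\Phi_s(c)\le\Phi_s(1)e^{sc}$. Those with $z>c$ have $u_\varepsilon(z)>0$, so they all have the same parity. There is therefore at most one of them, and its weight is $e^{s(z-u_\varepsilon(z))}\le e^{sc}$. Thus $\nu_{\Phi_s}(g)\le c+O(1)$, which proves the claim.

Suppose that $X_0$ and $X_1$ have a meet. It lies between $Y_{\Phi_s}$ and $X_0$, so it is given by a $\chi$-gauge $\nu$, say with constant $C$. By Proposition~\ref{prop:gauges}(ii),
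\[
\nu\le\min\{\nu_{u_0},\nu_{u_1}\}+K\qquad\text{and}\qquad\nu_{\Phi_s}\le\nu+K_s\quad\text{for all }s>0,
\]
for some constants $K$ and $K_s$.

Fix $i$ and let $n=2^i$. Let $z_1<\dots<z_n$ be the marked points of $J_i+i^2$, and let $z_0$ and $z_{n+1}$ be the endpoints of this interval. Choose $x_0\in(z_0,z_1)$. Inductively, choose $k_j$ supported in $(z_{j-1},z_{j+1})$ such that $x_j:=k_j(x_{j-1})>z_j$. The only marked point that $k_j$ moves is $z_j$, and $z_j<i^2+1$. So one of $\nu_{u_0}(k_j)$, $\nu_{u_1}(k_j)$ is at most $1$, and $\nu(k_j)\le K+1$. Multiplying in pairs $i$ times, we see that $k=k_n\cdots k_1$ satisfies $\nu(k)\le K+1+Ci$.

On the other hand, $k$ carries $x_0$ across $2^i$ marked points, each of weight at least $1$. Hence
\[
\frac{i\log2}{s}\le\nu_{\Phi_s}(k)\le K_s+K+1+Ci.
\]
If $sC<\log2$, this fails for large $i$.
\end{proof}

For $F_n$, the poset $\Conf_{\chi_0}(F_n)$ of \cite{BFFZ} is isomorphic to $\X_+\cup\{\ell(\chi_+)\}$. This subposet contains every non-elliptic common lower bound of $X_0$ and $X_1$, so they have no meet in it either.

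\section{Questions}\label{sec:questions}

Theorem~\ref{A} has no hypothesis beyond the absence of global fixed points, but our existence criterion is less general.

\begin{question}
Theorem~\ref{B} assumes that the drift is a character and belongs to only one end. Is there a dynamical criterion for $\X_+\ne\emptyset$ when the drift is not a homomorphism, or is shared by both ends?
\end{question}

\begin{question}
Which characters vanishing on $G^\circ$ are Busemann characters of quasi-parabolic structures, for a group $G$ of piecewise linear homeomorphisms? Do they all come from absolute values on a ring, as in Example~\ref{ex:adic}?
\end{question}

\begin{question}
For the Stein group $F_{2,3}$, any two elements of $\X_+$ have a common lower bound in $\X_+$, by Theorem~\ref{E}. Do they have a greatest one?
\end{question}

\end{document}
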